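\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}

\title{Hankel determinants of automatic sequences over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B85; Secondary 11C20, 11J70, 15A15}
\keywords{Hankel determinants, number walls, automatic sequences, Mahler equations, Thue--Morse sequence, hyperquadratic series}

\begin{document}

\begin{abstract}
The number wall of a sequence is the array of all its shifted Hankel determinants. Garrett and Robertson, and Adiceam and Badziahin, conjectured that an automatic sequence over a finite field has an automatic number wall. We disprove this in every characteristic and for every base. We give three counterexamples: the Thue--Morse sequence in odd characteristic, the sums of two powers of the base, and an algebraic power series. We then prove the conjecture for solutions of first order Mahler equations whose base is divisible by the characteristic, and for other bases under a condition on the singularities of the equation. There are two applications. The first concerns classical sequences; for example, the wall of the Thue--Morse sequence modulo $N$ is automatic exactly when $N$ is a power of $2$. The second shows that the partial quotients of a hyperquadratic series form a morphic sequence whenever their degrees are bounded.
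\end{abstract}

\maketitle

\section{Introduction}

This article settles a conjecture on Hankel determinants that arose from work on the $t$-adic Littlewood conjecture. For a sequence $(c_i)_{i\ge0}$ over a finite field $K$, put
\[
H(m,n)=\det_{0\le i,j\le n-1}(c_{m+i+j}),\qquad m,n\ge0,
\]
with $H(m,0)=1$. This array is the \emph{number wall} of the sequence, or of the series $\sum_i c_iz^i$. Fixing $m$ gives a \emph{column} of the wall. An array indexed by $\N^d$ is \emph{$k$-automatic} if a finite automaton computes each entry from the base $k$ digits of its indices, read in parallel. It is \emph{automatic} if it is $k$-automatic for some $k\ge2$.

The conjecture, stated in \cite[\S5]{GR} and in \cite[Conjecture~1.2]{AB}, asserts that \emph{the number wall of every automatic sequence over a finite field is automatic.} It fails, whatever the characteristic and the base.

\begin{theorem}\label{T1}
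For every prime $p$ and every $k\ge2$ there is a $k$-automatic sequence over $\F_p$ whose number wall is not automatic. More precisely:
\begin{enumerate}
\item[(a)] If $p$ is odd, then the Thue--Morse sequence, written with any two distinct elements of $\F_p$, has a non-automatic wall.
\item[(b)] If $k$ is not a power of $p$, then the characteristic sequence of the set $\{k^i+k^j:0\le i<j\}$ has a non-automatic wall over $\F_p$.
\item[(c)] There is a $p$-automatic sequence over $\F_p$ for which not even the set $\{n:H(0,n)\ne0\}$ is automatic.
\end{enumerate}
\end{theorem}

The second theorem explains why the conjecture held in the examples that led to it.

\begin{theorem}\label{T2}
Let $K$ be a finite field of characteristic $p$, let $k\ge2$, and let $f\in K[[z]]$ satisfy
\begin{equation}\label{mahler}
f(z)=\frac{A(z)f(z^k)+B(z)}{C(z)f(z^k)+D(z)},
\end{equation}
where $A,B,C,D\in K[z]$ and $\Delta=AD-BC\ne0$. Assume that $p$ divides $k$, or that no zero of $\Delta$ is a root of unity of order coprime to $k$.
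\begin{enumerate}
\item[(i)] If $C=0$, then every power series $uf+v$ with $u,v\in K(z)$, $u\ne0$, has a $k$-automatic number wall.
\item[(ii)] For arbitrary $C$, every power series that is a M\"obius transform of $f$ over $K(z)$ has a wall all of whose columns are $k$-automatic.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) The Thue--Morse series with coefficients $\pm1$ satisfies $f(z)=(1-z)f(z^2)$. By Theorem~\ref{T1}(a), the assumption on $p$ and $\Delta$ cannot be removed from~(i).

(2) Number walls are often indexed by $(n,m+n)$, written with Toeplitz determinants, or extended to negative $m$. The first two changes do not affect automaticity, by (F2) below. Theorem~\ref{T1} applies to every extension to negative $m$, since it uses only $m\ge0$.

(3) The walls in Theorem~\ref{T1} contain arbitrarily large blocks of zeros. We do not decide whether there is a counterexample with bounded blocks.
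\end{remarks}

Section~2 describes earlier work and lists the facts that we quote. The three parts of Theorem~\ref{T1} are proved in Sections~3--5, and Theorem~\ref{T2} in Section~6. Sections~7 and~8 contain the applications.

\section{History of the conjecture, and the origin of the method}

\subsection{Earlier results}
Allouche, Peyri\`ere, Wen and Wen \cite{APWW} proved that the wall of the Thue--Morse sequence over $\F_2$ is $2$-automatic. Wen and Wu \cite{WW} treated the Cantor sequence over $\F_3$, and Robertson and Soffer Aranov \cite{RS} the zero pattern for its analogues over $\F_p$. Han \cite{Han} showed that the columns of the wall of a quadratic series are ultimately periodic.

Adiceam, Nesharim and Lunnon \cite{ANL} found by computer that the wall of the paperfolding sequence over $\F_3$ is automatic, and thereby disproved the $t$-adic Littlewood conjecture in characteristic~$3$. Garrett and Robertson \cite{GR} extended this approach to characteristics $5$, $7$ and $11$. The conjecture on walls would explain why such computations succeed. Adiceam and Badziahin \cite{AB} determined the zero blocks of the paperfolding wall for $p\equiv3\pmod4$, and presented this as a first step towards it. Lai and Sprang \cite{LS} then disproved the $t$-adic Littlewood conjecture in all odd characteristics by a descent that does not use walls.

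\subsection{Determinants of fixed size}
Our method comes from Krattenthaler's paper \cite{Kr}. If $\pi_n$ are the monic orthogonal polynomials with moments $c_i$, and $\prod_{\nu=1}^d(x+x_\nu)=\sum_\nu\lambda_\nu x^\nu$, then \cite[Theorem~1]{Kr} reads
\begin{equation}\label{kr}
\det_{0\le i,j\le n-1}\Big(\sum_{\nu}\lambda_\nu c_{i+j+\nu}\Big)
=(-1)^{nd}H(0,n)\,
\frac{\det_{1\le i,j\le d}\big(\pi_{n+i-1}(-x_j)\big)}{\prod_{i<j}(x_i-x_j)}.
\end{equation}
The formula goes back to Christoffel. Its point is that the effect of a fixed modification of the moments is described by a number of quantities that does not depend on $n$. In \cite[\S8]{Kr} this yields linear recurrences. Over a finite field, boundedly many quantities can serve as the state of an automaton.

We cannot use \eqref{kr} as it stands, because $H(0,n)$ may vanish and $\pi_n$ need not exist. Lemma~\ref{Lmob} is a substitute without denominators that covers all M\"obius transformations. We combine it with the sorting of rows and columns by residue classes, which was used together with bordered determinants in \cite{APWW}.

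Three further ingredients have known origins. Lemma~\ref{Lframe} is a variant of the frame relations for number walls \cite{Lu}. Conditions on roots of unity like the one in Theorem~\ref{T2} occur in Dumas's work \cite{Du} on the automaticity of Mahler series themselves. Section~5 rests on the observation behind the K\"onig--Rados theorem \cite[Ch.~6]{LN}, that the rank of a circulant counts zeros in a finite field.

\subsection{Quoted facts}
For (F1) and (F3)--(F5) see \cite{AS}, and for (F2) see \cite{BHMV}.

\begin{enumerate}
\item[(F1)] A sequence $(c_i)$ is $k$-automatic if and only if its \emph{$k$-kernel}, the set of sequences $(c_{k^ei+r})_{i\ge0}$ with $e\ge0$ and $0\le r<k^e$, is finite. An array is $k$-automatic if and only if it is $k^e$-automatic, for any $e\ge1$.
\item[(F2)] (B\"uchi--Bruy\`ere.) An array with finitely many values is $k$-automatic if and only if its level sets are first order definable in $\langle\N,+,V_k\rangle$, where $V_k(n)$ is the largest power of $k$ dividing $n$.
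\item[(F3)] (Cobham.) A sequence that is automatic in two multiplicatively independent bases is ultimately periodic.
\item[(F4)] (Christol.) A series in $\F_p[[z]]$ is algebraic over $\F_p(z)$ if and only if its coefficient sequence is $p$-automatic.
\item[(F5)] (Pumping.) An infinite $k$-automatic subset of $\N$ contains a sequence $(\alpha k^{ei}+\beta)_{i\ge0}$ with $e\ge1$, $\alpha,\beta\in\mathbb Q$ and $\alpha>0$.
\item[(F6)] (Kronecker.) If $\sum c_iz^i=P/Q\ne0$ in lowest terms and $L=\max(\deg Q,1+\deg P)$, then $H(0,L)\ne0$, and $H(0,n)=0$ for $n>L$.
\end{enumerate}

Suppose that $(c_i)$ is $k$-automatic and not ultimately periodic. Since $H(m,1)=c_m$, facts (F1) and (F3) show that its wall, if automatic at all, is $k$-automatic. In Sections~3 and~4 it therefore suffices to exclude the base of the sequence.

\section{First counterexample --- the Thue--Morse sequence}

At the end of a long stretch on which a sequence obeys a linear recurrence, the wall records the coefficients of a reciprocal series. We make this precise, and then show that for the Thue--Morse sequence this reciprocal is not automatic. We write $S$ for the shift, $(Sc)_i=c_{i+1}$, and put $H(m,-1)=0$.

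\begin{lemma}\label{Lframe}
Let $\varphi$ be a monic polynomial of degree $L\ge0$, and let $s\ge2$. Assume that $(\varphi(S)c)_i=0$ for $m\le i<m+L+s-2$. Put
\[
w_i=(\varphi(S)^2c)_{m+s-2+i},\qquad w(z)=\sum_{i\ge0}w_iz^i .
\]
If $w_0\ne0$ and $1/w(z)=\sum_ib_iz^i$, then
\begin{equation}\label{frame}
H(m,L+s)=(-1)^{\binom{s+1}2}w_0^{s+1}\big(b_sH(m,L)+H(m,L-1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Define a linear functional by $\cL(x^i)=c_{m+i}$. Then $H(m,L+s)$ is the Gram determinant of the form $(g,h)\mapsto\cL(gh)$ in any basis of monic polynomials of degrees $0,1,\dots,L+s-1$. We use
\[
1,\ x,\ \dots,\ x^{L-1},\ \varphi,\ x\varphi,\ \dots,\ x^{s-1}\varphi .
\]
The upper left $L\times L$ block has determinant $H(m,L)$.

By assumption, $\cL(x^i\varphi)=0$ for $i<L+s-2$. Hence the lower right block is $W=(w_{i+j-s+2})_{0\le i,j\le s-1}$, where $w_i=0$ for $i<0$. If $L\ge1$, each off-diagonal block has a single non-zero entry. It lies in the last row and column of that block and equals $\cL(x^{L+s-2}\varphi)=\cL(x^{s-2}\varphi^2)=w_0$. Consequently
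\[
H(m,L+s)=H(m,L)\det W-w_0^2\,H(m,L-1)\det W',
\]
where $W'$ is $W$ without its last row and column.

The matrix $W'$ is anti-triangular, so
\[
\det W'=(-1)^{\binom{s-1}2}w_0^{s-1}=-(-1)^{\binom{s+1}2}w_0^{s-1}.
\]
Cramer's rule, applied to $w(z)\sum_ib_iz^i=1$, gives $\det_{0\le i,j\le s-1}(w_{1+i-j})=(-1)^sw_0^{s+1}b_s$. Reversing the columns yields $\det W=(-1)^{\binom{s+1}2}w_0^{s+1}b_s$, and \eqref{frame} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Let
\[
\Psi(z)=\prod_{j\ge0}(1-z^{2^j})=\sum_{i\ge0}\varepsilon_iz^i .
\]
Since $p$ is odd, our sequence is $c_i=u+v\varepsilon_i$ with $u,v\in\F_p$ and $v\ne0$. Put $\delta=0$ if $u=0$, and $\delta=1$ otherwise. Given $s\ge2$, let $N$ be the least power of $2$ with $N\ge2s$, and set
\[
\varphi(x)=(x-1)^\delta(x^N+1),\qquad L=N+\delta,\qquad m=4N+2-2\delta-s>3N.
\]

We have $\varepsilon_{aN+r}=\varepsilon_a\varepsilon_r$ for $0\le r<N$, and $(\varepsilon_3,\varepsilon_4,\varepsilon_5,\varepsilon_6)=(1,-1,1,1)$. Hence $(S^N+1)\varepsilon$ vanishes at the indices in $[3N,5N)$, and $\varphi(S)c$ vanishes at those in $[3N,5N-\delta)$. As $m+L+s-2=5N-\delta$, the vanishing assumption of Lemma~\ref{Lframe} holds.

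The sequence $(S^N+1)^2\varepsilon$ vanishes on $[3N,4N)$, and has the value $2\varepsilon_r$ at $4N+r$ for $0\le r<N$. As $m+s-2=4N-2\delta$, we obtain
\[
w(z)\equiv2v(1-z)^{2\delta}\Psi(z)\pmod{z^N}.
\]
Thus $w_0=2v$, and $b_s$ is the coefficient of $z^s$ in
\[
\Phi(z)=\frac1{2v(1-z)^{2\delta}\Psi(z)},
\]
a series that does not depend on $N$.

Next we show that $H(m,L)\ne0$. This determinant involves only indices in $[3N,6N)$. There, starting from the index $3N$, the sequence $c$ agrees with the coefficient sequence of
\[
\frac u{1-z}+\frac{v\prod_{2^j<N}(1-z^{2^j})}{1+z^N}.
\]
Every zero $\zeta$ of the product satisfies $\zeta^N=1\ne-1$. So this is a proper rational function whose reduced denominator has degree $L$. The same is true for each tail of its coefficient sequence, and (F6) gives $H(m,L)\ne0$.

Suppose that the wall is $2$-automatic. The numbers $N,L,m$ are definable functions of $s$, and $(-1)^{\binom{s+1}2}w_0^{s+1}$ is periodic in $s$. Solving \eqref{frame} for $b_s$ and using (F2), we find that the coefficients of $\Phi$ form a $2$-automatic sequence.

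Let $\Lambda\big(\sum a_iz^i\big)=\sum a_{2i}z^i$. From $\Psi(z)=(1-z)\Psi(z^2)$ we get, for a rational power series $\rho$,
\[
\Lambda(\rho/\Psi)=\rho^*/\Psi,\qquad\text{where}\quad
\rho^*(z^2)=\frac12\Big(\frac{\rho(z)}{1-z}+\frac{\rho(-z)}{1+z}\Big).
\]
If $\rho=P(z)/(1-z)^d$ with $d\ge0$ and a polynomial $P$ such that $P(1)\ne0$, then $\rho^*$ has the same form with $d+1$ in place of $d$. The series $\Lambda^e\Phi$, $e\ge0$, are therefore pairwise distinct. This contradicts (F1).
\end{proof}

\section{Second counterexample --- sums of two powers}

The same lemma, applied after a run of zeros, deals with all bases that are not powers of the characteristic. Here $p=2$ and $p\mid k$ are allowed.

\begin{proof}[Proof of Theorem \ref{T1}(b)]
The characteristic sequence $c$ of $\{k^i+k^j:0\le i<j\}$ is $k$-automatic and not ultimately periodic. Let $\sigma(z)=\sum_{i\ge0}z^{k^i}$.

Given $s\ge2$, let $N$ be the least power of $k$ with $N\ge4s$. Then $c_i=0$ for $3N/4<i\le N$. We apply Lemma~\ref{Lframe} with $\varphi=1$ and $m=N+3-s$. Here $w_i=c_{N+1+i}$, so that $w(z)\equiv\sigma(z)/z\pmod{z^{N-1}}$. Hence the coefficient of $z^s$ in $\Phi=z/\sigma$ is $(-1)^{\binom{s+1}2}H(N+3-s,s)$. If the wall is $k$-automatic, then by (F2) so is the coefficient sequence of $\Phi$.

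Assume this, and let $\Phi_1,\dots,\Phi_d$ be the generating functions of its $k$-kernel. Each $\Phi_i(z)$ is an $\F_p[z]$-linear combination of the $\Phi_j(z^k)$. So the $d+1$ series $\Phi(z^{k^i})$, $0\le i\le d$, lie in the $\F_p(z)$-span of the $d$ series $\Phi_j(z^{k^d})$, and are linearly dependent.

Now $\sigma(z^{k^i})=\sigma(z)-\sigma_i(z)$, with pairwise distinct polynomials $\sigma_i=\sum_{j<i}z^{k^j}$. We obtain a relation
\[
\sum_{i=0}^d\frac{\rho_i}{\sigma-\sigma_i}=0,\qquad \rho_i\in\F_p(z)\text{ not all zero}.
\]
By the uniqueness of partial fractions, $\sum_i\rho_i/(X-\sigma_i)$ is a non-zero rational function of $X$. Hence $\sigma$ is algebraic over $\F_p(z)$. By (F4) the set of powers of $k$ is $p$-automatic. By (F3) the number $k$ is then a power of $p$, contrary to the assumption.
\end{proof}

\section{Third counterexample --- zeros of a quadratic form}

The reciprocal of an algebraic series is algebraic, so the preceding arguments do not work in base $p$. Instead we construct a sequence in which the position of a zero block of the wall counts the solutions of an equation in $\F_{p^j}$.

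Throughout this section $j$ is a positive multiple of $4$, and $q=p^j$. Put
\begin{align}
B_j(z)&=z^{p^{j-1}+1}+\sum_{i=0}^{j-2}z^{(p+1)p^i},\notag\\
\sum_{i\ge0}c_iz^i&=\sum_{j=4,8,12,\dots}z^{q}\big(1+z^{q-1}+z^{2q-2}\big)B_j(z).\label{alg}
\end{align}
We have $\deg B_j=p^{j-1}+p^{j-2}<q-1$, and the $j$-th summand of \eqref{alg} is supported in $[q,4q-3)$. All $c_i$ are $0$ or $1$. The exponents in \eqref{alg} are defined by addition from powers of $p$ and of $p^4$, so $(c_i)$ is $p$-automatic by (F2).

\begin{lemma}\label{Lcount}
The polynomial $B_j$ has $p^{j-1}+\theta_j$ distinct zeros in $\F_q$, where $p^{j/2-1}\le|\theta_j|\le p^{j/2+1}$.
\end{lemma}

\begin{proof}
For $x\in\F_q$ we have $B_j(x)=\Tr(x^{p+1})$, where $\Tr$ is the trace to $\F_p$. This is a quadratic form over $\F_p$ with polar form
\[
\Tr(x^py+xy^p)=\Tr\big((x^{p^2}+x)y^p\big).
\]
The radical $\{x\in\F_q:x^{p^2}+x=0\}$ is a vector space over $\F_{p^2}$ with at most $p^2$ elements. Its dimension $\kappa$ over $\F_p$ is therefore $0$ or $2$.

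The quadratic form vanishes on the radical. For odd $p$ this is automatic. For $p=2$ the radical is $\F_4$, on which $x^3\in\{0,1\}$, and $\Tr(1)=0$ because $j$ is even. So the form comes from a non-degenerate form in $2h=j-\kappa$ variables. Such a form has $p^{2h-1}\pm(p-1)p^{h-1}$ zeros \cite[Theorems~6.26 and~6.32]{LN}. Thus $\theta_j=\pm(p-1)p^{(j+\kappa)/2-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
Let $\cN=\{n:H(0,n)\ne0\}$, and let $E_j$ be the sum of the summands of \eqref{alg} that precede the $j$-th. Modulo $z^{4q-3}$, the series \eqref{alg} agrees with
\begin{equation}\label{approx}
E_j(z)+\frac{z^qB_j(z)}{1-z^{q-1}}.
\end{equation}
Hence the two series have the same determinants $H(0,n)$ for $n<2q$.

The zeros of $1-z^{q-1}$ are simple, and they are the elements of $\F_q^*$. Since $B_j(0)=0$, Lemma~\ref{Lcount} shows that the reduced denominator of \eqref{approx} has degree $q-p^{j-1}-\theta_j$. Since $\deg E_j<4q/p^4<\deg B_j$, the degree of the numerator exceeds this by $\deg B_j+1$. The number $L$ in (F6) is therefore
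\begin{equation}\label{nj}
n_j=(1+p^{-2})\,p^j+2-\theta_j .
\end{equation}
For large $j$ we have $n_j<3q/2$. By (F6), $n_j$ is then the largest element of $\cN$ below $2q$. In particular, $\cN$ is infinite and avoids the intervals $(\frac32p^j,2p^j)$ for all large $j$ divisible by $4$.

Suppose that $\cN$ is $k$-automatic, where $k$ is not a power of $p$. By (F5), it contains a sequence $\alpha k^{ei}+\beta$. As $\log_pk$ is irrational, every tail of the sequence $\log_p(\alpha k^{ei}+\beta)$ is dense modulo $4$. Thus $\cN$ meets infinitely many of the above intervals, which is impossible.

Suppose finally that $\cN$ is $p$-automatic. By (F2), so is the set of all $n_j$ with $j$ large. By (F5), we have $\alpha p^{ei}+\beta=n_{j(i)}$ for all $i$ and suitable $j(i)$. By \eqref{nj},
\[
p^{j(i)-ei}\longrightarrow\frac{\alpha}{1+p^{-2}}>0 .
\]
A sequence of integral powers of $p$ with a positive limit is ultimately equal to that limit. Hence $\theta_{j(i)}=2-\beta$ for all large $i$. This contradicts Lemma~\ref{Lcount}.
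\end{proof}

By (F1), parts (b) and (c) together cover all pairs $(p,k)$. This completes the proof of Theorem~\ref{T1}.

\section{Proof of Theorem 2 --- determinants with a border of fixed size}

We attach to each position of the wall a list of bordered determinants whose length does not depend on the position. We then follow this list under a M\"obius transformation (Lemma~\ref{Lmob}) and under the substitution $z\mapsto z^k$ (Lemma~\ref{Ldec}). Equation \eqref{mahler} turns the two rules into an automaton.

\medskip
Both parts of the theorem are proved at once. Positions are pairs $(l,n)\in\cD$, where
\[
\cD=\{(l,n):0\le n\le l\}\ \text{ in case (i)},\qquad
\cD=\{(l,l):l\ge0\}\ \text{ in case (ii)}.
\]
For $M\ge1$ put
\[
\tau_M(l,n)=\big(l\bmod M,\ n\bmod M,\ \min(n,M),\ \min(l-n,M)\big).
\]
A quantity depending on $(l,n)$ is \emph{tame} if, for some $M$ and all large $l$, it is a function of $\tau_M(l,n)$. For arrays $X,Y$ we write $X\prec Y$ if, for some $M$ and all large $l$, the entry $X(l,n)$ is a function of $Y(l,n)$ and $\tau_M(l,n)$. This relation is transitive, since $\tau_{MM'}$ determines $\tau_M$.

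Let $\mathbf f=(f_0,f_1)$ be a pair in $K((z))$, not both zero, and let $\nu$ be the smaller of their orders at $0$. For polynomials $P=\sum P_iz^i$ and $Q=\sum Q_iz^i$, let $R_i(P,Q)$ be the coefficient of $z^{\nu+i}$ in $Pf_0+Qf_1$.

Fix an integer $T\ge0$ and a non-zero polynomial $G$. Let
\[
V_T=\{(P,Q):\deg P<l+T,\ \deg Q<n+T\},
\]
with its monomial basis. The \emph{local coordinates} on $V_T$ are the following $4T+2\deg G$ linear forms, listed in a fixed order as $\lambda_1,\lambda_2,\dots$:
\begin{itemize}
\item $P_{l+i}$ and $Q_{n+i}$ for $-T\le i<T$, where coefficients with negative index are $0$;
\item the coefficients of the remainders of $P$ and $Q$ modulo $G$.
\end{itemize}
They need not be linearly independent. A \emph{local form} is a linear combination of them with tame coefficients. For a set $I$ of indices of local coordinates, put
\[
E_I=\det\big(R_0,\dots,R_{r-1},(\lambda_i)_{i\in I}\big),\qquad r=l+n+2T-|I|.
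\]
This makes sense for large $l$. The list
\[
\Pi_{T,G}(\mathbf f;l,n)=(E_I)_I
\]
lies in a finite set that does not depend on $(l,n)$. For a single series $f$ we write $\Pi_{T,G}(f)$ for $\Pi_{T,G}((1,f))$.

By multilinearity, any local forms $\mu_1,\dots,\mu_s$ satisfy
\begin{equation}\label{multi}
\det(R_0,\dots,R_{l+n+2T-s-1},\mu_1,\dots,\mu_s)\prec\Pi_{T,G}(\mathbf f).
\end{equation}
The wall is the case of an empty border. Indeed, for $F=\sum c_iz^i$ the only entry of $\Pi_{0,1}(zF;l,n)$ is
\begin{equation}\label{wall}
\det_{0\le i,j\le n-1}(c_{l+i-j-1})=(-1)^{\binom n2}H(l-n,n).
\end{equation}

The next lemma is our replacement for \eqref{kr}.

\begin{lemma}\label{Lmob}
\textup{(a)} If $T\le T'$ and $G\mid G'$, then $\Pi_{T,G}(f)\prec\Pi_{T',G'}(f)$.

\textup{(b)} Let $\tilde f=(Af+B)/(Cf+D)$, where $A,B,C,D$ are polynomials, $\Delta=AD-BC$ is non-zero and splits over $K$, and $C=0$ in case \textup{(i)}. There is an integer $e$, depending only on $A,B,C,D$, such that for all $T$ and $G$
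\[
\Pi_{T,G}(\tilde f)\prec\Pi_{T+e,G\Delta}(f).
\]
\end{lemma}

\begin{proof}
Consider the following operations $\mathbf f\mapsto\tilde{\mathbf f}$ on pairs:
\begin{enumerate}
\item[(O1)] multiply both members by the same non-zero Laurent series;
\item[(O2)] multiply one member by a non-zero constant;
\item[(O3)] interchange the members (allowed only in case (ii));
\item[(O4)] add $hf_0$ to $f_1$, where $h$ is a polynomial;
\item[(O5)] multiply one member by $z-\alpha$, where $\alpha\in K$.
\end{enumerate}
They lead from $(1,f)$ to $(Cf+D,Af+B)$, and then by (O1) to $(1,\tilde f)$. Indeed, if $C=0$, we multiply $f_1$ by $A$, add $Bf_0$ to it, and multiply $f_0$ by $D$. In case (ii) we diagonalise the matrix over $K[z]$ by the Euclidean algorithm. In both cases the factors $z-\alpha$ that occur multiply to $\Delta$, up to a constant. It therefore suffices to prove for each operation that
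\begin{equation}\label{step}
\Pi_{T,G}(\tilde{\mathbf f})\prec\Pi_{T+e,uG}(\mathbf f),
\end{equation}
where $e$ depends only on the operation, $u=z-\alpha$ for (O5), and $u=1$ otherwise. We write $\tilde R_i$ and $\tilde E_I$ for the forms and determinants of $\tilde{\mathbf f}$.

Under (O1), the forms $R_0,\dots,R_{r-1}$ undergo a triangular transformation with constant diagonal $\gamma\ne0$. So $\tilde E_I=\gamma^rE_I$, and $\gamma^r$ is tame because $K$ is finite.

For the other operations we construct an isomorphism $\iota:V_T\oplus K^{2e}\to V_{T+e}$ with tame determinant. We regard $V_T$ as a subspace of $V_{T+e}$ through $\iota$, and require the following.
\begin{enumerate}
\item[(1)] The $2e$ additional coordinates $\xi_1,\dots,\xi_{2e}$ are local forms on $V_{T+e}$, for the modulus $uG$.
\item[(2)] Each local coordinate $\lambda_i$ of $V_T$ is the restriction of a local form $\mu_i$ on $V_{T+e}$.
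\item[(3)] The form $\tilde R_i$ is the restriction of $R_i$.
\end{enumerate}
Expansion along the rows $\xi_1,\dots,\xi_{2e}$ then gives
\begin{equation}\label{border}
\tilde E_I=\det\iota\cdot\det\big(R_0,\dots,R_{r-1},(\mu_i)_{i\in I},\xi_1,\dots,\xi_{2e}\big),
\end{equation}
and \eqref{step} follows from \eqref{multi}. Below, $(P',Q')$ denotes the image under $\iota$.

For (O2) and (O3) take $e=0$, and let $\iota$ rescale one of $P,Q$, respectively interchange them.

For (O4) take any $e\ge\max(0,\deg h)$, represent $K^{2e}$ by pairs $(x,y)$ of polynomials of degree less than $e$, and put
\[
\iota(P,Q,x,y)=\big(P+z^{l+T}x+hQ,\ Q+z^{n+T}y\big).
\]
This lies in $V_{T+e}$ because $n\le l$. The map is unitriangular after a reordering of the coordinates, so $\det\iota$ is a tame sign. The coefficients of $y$ and the local coefficients of $Q$ are local coefficients of $Q'$. For $-T\le i<T+e$, the coefficient of $z^{l+i}$ in $P+z^{l+T}x$ is
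\[
P'_{l+i}-\sum_{\substack{0\le j\le e\\ l+i-j<n+T}}h_jQ'_{l+i-j}.
\]
All indices of $Q'$ in this sum are at least $n-T-e$. As a combination of local coordinates, the expression depends only on $\min(l-n,2T+e)$. On $V_T$ we have $Q=Q'$ and $P=P'-hQ'$, which expresses the remainders modulo $G$ and also gives (3). Thus (1)--(3) hold.

The case $h=0$ proves part (a), since a remainder modulo $G$ is a fixed linear function of the remainder modulo $G'$.

For (O5), say with $\tilde{\mathbf f}=((z-\alpha)f_0,f_1)$, take $e=1$ and
\[
\iota(P,Q,x,y)=\big((z-\alpha)P+x,\ Q+yz^{n+T}\big).
\]
Again $\det\iota$ is a tame sign. We have $x=P'(\alpha)$ and $y=Q'_{n+T}$, which gives (1). The remainder of $P'$ modulo $(z-\alpha)G$ determines that of $P$ modulo $G$, and $P_i=\sum_{j>i}\alpha^{j-i-1}P'_j$ for $i\ge0$. This gives (2).

Condition (3) holds unless $\nu$ changes, that is, unless $\alpha=0$ and $f_1$ has larger order than $f_0$. In that event $\tilde R_i$ is the restriction of $R_{i+1}$, while $R_0=\gamma x$, where $\gamma$ is the first non-zero coefficient of $f_0$. So \eqref{border} holds with the rows $R_1,\dots,R_r$ in place of $R_0,\dots,R_{r-1}$. The row $x$ supplies the missing $R_0$, and \eqref{multi} applies as before.

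Multiplication of $f_1$ is treated in the same way, with the roles of $P$ and $Q$ exchanged. Here one uses that it is a tame condition whether an index $n+i$ is negative.
\end{proof}

\begin{lemma}\label{Ldec}
Let $f\in K[[z]]$, $g(z)=f(z^k)$, $T\ge1$, and $0\le a,b<k$. As arrays in $(l,n)$,
\[
\Pi_{k(T-1),\,G(z^k)}(g;\,kl+a,\,kn+b)\prec\Pi_{T,G}(f;l,n).
\]
\end{lemma}

\begin{proof}
Fix an entry of the list on the left. It is a determinant of forms on a coordinate subspace of
\[
W=\{(P,Q):\deg P<k(l+T),\ \deg Q<k(n+T)\}.
\]
Up to a tame sign, it equals the determinant on $W$ obtained by appending the $2k-a-b$ missing top coefficients as further rows.

Write $P=\sum_{j=0}^{k-1}z^jP^{(j)}(z^k)$, and likewise for $Q$. This identifies $W$ with a direct sum of $k$ copies of $V_T$. Each row of our determinant is a form on a single copy:
\begin{itemize}
\item The form $R_{ki+j}$ for $g$ is the form $R_i(P^{(j)},Q^{(j)})$ for $f$.
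\item The coefficients of $P$ that occur as rows have indices at least $k(l-T)$. So they are local coordinates of one of the $P^{(j)}$.
\item The remainder of $P$ modulo $G(z^k)$ is $\sum_jz^j\,(P^{(j)}\bmod G)(z^k)$. So its coefficients are local coordinates as well.
\end{itemize}
The last two statements also hold for $Q$.

Sort the rows and columns according to the copies. The number of rows $R_i$ is $k(l+n)$ plus a constant. Hence the $j$-th copy receives the rows $R_0,\dots,R_{r_j-1}$, where $r_j-l-n$ is constant, together with a fixed set of local coordinates. Whether all $k$ blocks are square therefore does not depend on $(l,n)$. If they are not, the determinant vanishes. If they are, it is a product of $k$ entries of $\Pi_{T,G}(f;l,n)$, up to the sign of the sorting. The number of inversions in the sorting is an integer-valued polynomial of degree at most $2$ in $l$ and $n$, so this sign is tame.
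\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $F$ be the series whose wall is under consideration. Then $zF$ is obtained from $f$ by a transformation as in Lemma~\ref{Lmob}(b), with determinant $U$, say. Enlarging $K$ does not change the wall, so we may assume that $\Delta U$ splits over $K$.

We first construct a polynomial $G$ such that
\begin{equation}\label{G}
U\mid G\qquad\text{and}\qquad G\Delta\mid G(z^k).
\end{equation}
We take $G=\prod_{\alpha\in K}(z-\alpha)^{\mu(\alpha)}$. The multiplicity of $\alpha$ as a zero of $G(z^k)$ is at least $\mu(\alpha^k)$. It is at least $2\mu(\alpha^k)$ if $p\mid k$ or $\alpha=0$. So for $p\mid k$, a large constant function $\mu$ gives \eqref{G}.

If $p\nmid k$, let $h(\alpha)$ be the least $i\ge0$ such that $\alpha^{k^i}$ is a periodic point of $x\mapsto x^k$. Put $\mu(\alpha)=\mu_0-h(\alpha)\deg\Delta$, with $\mu_0$ large. If $\alpha$ is not periodic, then $\mu(\alpha^k)=\mu(\alpha)+\deg\Delta$. If $\alpha\ne0$ is periodic, then its order is coprime to $k$; hence $\Delta(\alpha)\ne0$, while $\mu(\alpha^k)=\mu(\alpha)$. At $\alpha=0$ we use $2\mu_0\ge\mu_0+\deg\Delta$. This proves \eqref{G}.

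Let $g(z)=f(z^k)$, and let $e$ be the integer that Lemma~\ref{Lmob}(b) provides for \eqref{mahler}. Choose $T$ so large that $T+e\le k(T-1)$ and, again by Lemma~\ref{Lmob},
\begin{equation}\label{output}
\Pi_{0,1}(zF)\prec\Pi_{T,G}(f).
\end{equation}
By Lemma~\ref{Lmob} and \eqref{G},
\[
\Pi_{T,G}(f)\prec\Pi_{T+e,G\Delta}(g)\prec\Pi_{k(T-1),G(z^k)}(g).
\]

For digits $a,b$, the value $\tau_M(l,n)$ determines whether $(kl+a,kn+b)$ lies in $\cD$, and if so, it determines $\tau_M(kl+a,kn+b)$. By Lemma~\ref{Ldec} there are therefore $M$ and $l_0$ with the following property. For $l\ge l_0$ and $(kl+a,kn+b)\in\cD$, the list $\Pi_{T,G}(f;kl+a,kn+b)$ is a function of $a$, $b$ and
\[
\Sigma(l,n)=\big(\Pi_{T,G}(f;l,n),\ \tau_M(l,n)\big).
\]
We choose $M$ and $l_0$ so that they also serve for \eqref{output}.

For the finitely many $(l,n)\in\cD$ with $l<l_0$, put $\Sigma(l,n)=(l,n)$. For $(l,n)\in\N^2\setminus\cD$, let $\Sigma(l,n)$ be one further symbol. Note that $(l,n)\notin\cD$ implies $(kl+a,kn+b)\notin\cD$. Now $\Sigma$ takes finitely many values on $\N^2$, and $\Sigma(kl+a,kn+b)$ is always a function of $\Sigma(l,n)$, $a$ and $b$. This is a finite automaton with initial state $\Sigma(0,0)$.

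By \eqref{output} and \eqref{wall}, the state $\Sigma(l,n)$ determines $(-1)^{\binom n2}H(l-n,n)$ on $\cD$. Part (i) follows by (F2). In case (ii) we obtain the column $m=0$. Every other column is the column $m=0$ of a shifted series, which is again a M\"obius transform of $f$.
\end{proof}

\section{Walls of paperfolding, quadratic and Thue--Morse series}

We return to the sequences from which the conjecture arose. The first part of the next corollary holds for all $p$ and needs no computer.

\begin{corollary}\label{C1}
\textup{(a)} The wall of the paperfolding sequence, written with any two distinct elements of $\F_p$, is $2$-automatic. For odd $p$, so is the wall of the series of Lai and Sprang \cite[Theorem~1.2]{LS}.

\textup{(b)} The wall of every series in $\F_p[[z]]$ that is quadratic over $\F_p(z)$ is $p$-automatic.

\textup{(c)} Let $N\ge2$. The wall of the Thue--Morse sequence $0,1,1,0,\dots$, reduced modulo $N$, is automatic if and only if $N$ is a power of $2$.
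\end{corollary}

\begin{proof}
(a) For odd $p$, the paperfolding series with letters $\pm1$ satisfies
\[
f(z)=f(z^2)+\frac z{1+z^2}.
\]
Here $\Delta=(1+z^2)^2$, whose zeros have order $4$. A change of letters or a shift of the index replaces $f$ by some $uf+v$. With $z=1/t$, the series of Lai and Sprang satisfies $f(z)=f(z^2)+B(z)/(1+z^{2^r})$ for a polynomial $B$ and some $r\ge1$. The zeros of $\Delta$ then have order $2^{r+1}$. For $p=2$ we use the letters $0,1$, for which $f(z)=f(z^2)+z/(1-z^4)$, and the fact that $p\mid k$. In each case Theorem~\ref{T2}(i) applies.

(b) We have $f(z^p)=f^p=uf+v$ with $u,v\in\F_p(z)$. Moreover $u\ne0$, since $f$ is not rational. This is \eqref{mahler} with $C=0$ and $k=p$.

(c) If $N$ has an odd prime factor, we reduce modulo this prime and use Theorem~\ref{T1}(a). Now let $N=2^s$. The generating function satisfies
\[
(1-z^2)f(z)=(1-z)(1-z^2)f(z^2)+z,
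\]
so that $\Delta=(1-z)^3(1+z)^2$.

We repeat Section~6 over the finite ring $\mathbb Z/2^s\mathbb Z$, with monic $G$ and with $\nu=0$ throughout. In all pairs that occur, the first member has an invertible constant term. So the exceptional case of (O5) does not arise, and (O1) and (O2) involve only units. The other steps in Lemmas~\ref{Lmob} and~\ref{Ldec} are identities between determinants, valid over any commutative ring.

It remains to satisfy \eqref{G} with $U=z$. Modulo $2$ we have $\Delta\equiv(1+z)^5$, so $(1+z^2)^3$ lies in the ideal $(2,\Delta)$. Hence $\Delta$ divides $(1+z^2)^{3s}$ modulo $2^s$. For $G=z(z^2-1)^{3s}$ we have $G(z^2)=z(1+z^2)^{3s}G(z)$, and \eqref{G} holds.
\end{proof}

\section{Continued fractions of hyperquadratic series}

Let $K$ be a finite field of characteristic $p$. An irrational $\xi\in K((1/t))$ is \emph{hyperquadratic} if it is a M\"obius transform over $K(t)$ of $\xi^r$, for some power $r>1$ of $p$.

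Mend\`es France asked whether the partial quotients of an algebraic series form an automatic sequence when they take finitely many values. This was confirmed for several families of hyperquadratic series with linear partial quotients; see \cite{ABS,LY}. For the cubic series of Baum and Sweet, which is hyperquadratic, Mkaouar \cite{Mk} showed that they are morphic but not automatic. (A sequence is \emph{morphic} if it is a letter-to-letter image of a fixed point of a substitution.) Theorem~\ref{T2}(ii) gives a statement for the whole class, in which, by Mkaouar's example, ``morphic'' cannot be replaced by ``automatic''.

\begin{corollary}\label{C2}
Let $\xi=[a_0;a_1,a_2,\dots]$ be hyperquadratic. The degrees of the denominators of its convergents form a $p$-automatic set. If the degrees of the $a_i$ are bounded, then $(a_i)$ is morphic. If they are ultimately constant, then $(a_i)$ is $p$-automatic.
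\end{corollary}

\begin{proof}
Iterating the defining relation, we may assume that $r$ is a power of $|K|$, so that $\xi^r=\xi(t^r)$. Write $\xi-a_0=\sum_{i\ge0}c_it^{-i-1}$. Then $f=\sum c_iz^i$ satisfies an equation \eqref{mahler} with $k=r$. So Theorem~\ref{T2}(ii) applies to $f$, over $K$ and over its finite extensions.

We use the classical description of the convergents $P_i/Q_i$ of $\xi-a_0$. The degrees of the $Q_i$ are the $n$ with $H(0,n)\ne0$, which proves the first assertion. For $n=\deg Q_i$, dividing $(Q_i,P_i)$ by the leading coefficient of $Q_i$ gives a pair $(\pi_n,\rho_n)$. Here $\pi_n$ is the monic orthogonal polynomial of the functional $\cL(y^j)=c_j$, and
\[
\rho_n(x)=\cL_x(\pi_n),\qquad\text{where}\quad
\cL_x(h)=\cL\Big(\frac{h(y)-h(x)}{y-x}\Big).
\]

For such $n$ we have
\begin{align}
\det_{0\le i,j\le n-1}(xc_{i+j}-c_{i+j+1})&=H(0,n)\,\pi_n(x),\label{pi}\\
\det_{0\le i,j\le n}\big(\cL_x(y^{i+j})\big)&=(-1)^nH(0,n)\,\rho_n(x).\label{rho}
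\end{align}
Identity \eqref{pi} is the case $d=1$ of \eqref{kr}; its proof in \cite[Lemma~4]{Kr} needs only $H(0,n)\ne0$. For \eqref{rho}, use the basis $1,\,y-x,\,(y-x)y,\dots,(y-x)y^{n-1}$ for the rows, and $1,y,\dots,y^{n-1},\pi_n$ for the columns. The last column becomes $(\rho_n(x),0,\dots,0)$, and the complementary minor is $H(0,n)$.

The left-hand sides of \eqref{pi} and \eqref{rho} are Hankel determinants of $xf-(f-c_0)/z$ and of $zf/(1-xz)$. By Theorem~\ref{T2}(ii), they are $p$-automatic in $n$ for every $x$ in a finite extension of $K$.

Assume now that $\deg a_i\le d$ for all $i\ge1$, and let $x$ run through a finite extension with more than $d$ elements. Let $\gamma_i$ be the leading coefficient of $a_i$. For $i\ge1$, let $n^-,n,n^+$ be the degrees of $Q_{i-1},Q_i,Q_{i+1}$. Then
\[
(\pi_{n^+},\rho_{n^+})=\frac{a_{i+1}}{\gamma_{i+1}}\,(\pi_n,\rho_n)+\frac1{\gamma_i\gamma_{i+1}}\,(\pi_{n^-},\rho_{n^-}).
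\]
The two vectors on the right are linearly independent at every $x$, because their determinant is a non-zero constant. Hence $a_{i+1}/\gamma_{i+1}$ and $\gamma_i\gamma_{i+1}$ are determined by the values of finitely many $p$-automatic sequences at indices within distance $d$ of $n$. So the sequence that has this pair at the position $\deg Q_i$, and a blank at all other positions, is $p$-automatic.

A finite transducer that remembers $\gamma_i$ replaces the pair by $a_{i+1}$. Letter-to-letter finite transducers preserve automaticity \cite[Theorem~6.9.2]{AS}. Erasing the blanks gives $(a_{i+1})_{i\ge1}$, which is morphic because an infinite image of a morphic sequence under a morphism is morphic \cite[Corollary~7.7.5]{AS}. If the degrees are ultimately constant, then the non-blank positions ultimately form an arithmetic progression, and the sequence is $p$-automatic. Prefixing $a_0,a_1$ affects neither property.
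\end{proof}

\end{document}
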